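\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\sig}{\mathrm{sig}}

\begin{document}

\title{Antisymmetric cusp forms for Weil representations from unary theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of a theorem of Williams, which provides explicit rational spanning sets for the antisymmetric cusp forms of weight at least three for any Weil representation. His forms are obtained by multiplying an Eisenstein series by a unary theta series. In weight three, one application of Landau's lemma proves that they span and also removes the need to sum over solutions of Pell equations.
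\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main results of Williams \cite{Wi}. These concern cusp forms for the dual Weil representation $\rho^*$ of a finite quadratic module $(A,Q)$ whose weight $k$ is \emph{antisymmetric}, which means that $k+\sig(A)/2$ is an odd integer.

McGraw \cite{Mc} showed that the spaces $S_k(\rho^*)$ have bases with rational Fourier coefficients. Explicit rational spanning sets were given in \cite{W} for symmetric weights and in \cite{Wi} for antisymmetric weights. The proof in \cite{Wi}, which is the only one we know of, differentiates a Jacobi Eisenstein series of fractional index. It depends on the theory of those series \cite{W}, their continuation to small weight \cite{W2} and their theta decomposition \cite{W3}. In weight three it also evaluates an infinite correction term by sorting the solutions of Pell-type equations into orbits.

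Here are the results to be proved. An \emph{index} is a pair $(m,\beta)$ with $\beta\in A$ and $0<m\in\Z-Q(\beta)$. For a cusp form $f=\sum c(n,\gamma)q^n\ee_\gamma$ put
$$L_{m,\beta}(f,s)=\sum_{\lambda=1}^\infty c(\lambda^2m,\lambda\beta)\lambda^{-s}.$$

\begin{thm}\label{thm1}
Let $k\ge3$ be an antisymmetric weight. Each $L_{m,\beta}(f,s)$ continues analytically to $s=2k-3$, and the cusp form $R_{k,m,\beta}$ determined by
$$(f,R_{k,m,\beta})=2\,\frac{\Gamma(k-1)}{(4\pi m)^{k-1}}\,L_{m,\beta}(f,2k-3)\qquad\text{for all } f\in S_k(\rho^*)$$
has rational Fourier coefficients. Finitely many of these forms span $S_k(\rho^*)$.
\end{thm}

\begin{thm}\label{thm2}
Suppose in addition that $k\ge4$. Write $A=\Lambda'/\Lambda$ with $\Lambda$ an even lattice, lift $\beta$ to $\Lambda'$, and let $\Lambda_{m,\beta}$ be $\Lambda\oplus\Z$ with the quadratic form $Q(v+\lambda\beta)+m\lambda^2$. Let $c_{m,\beta}(\nu,\delta)$ be the coefficients of the Eisenstein series of weight $k-3/2$ for the dual Weil representation of $\Lambda_{m,\beta}$. Then the coefficient of $q^n\ee_\gamma$ in $R_{k,m,\beta}$ is
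$$\frac1{2m}\sum_{r\in\Z-\langle\gamma,\beta\rangle} r\cdot c_{m,\beta}\Big(n-\frac{r^2}{4m},\Big(\gamma-\frac r{2m}\beta,\frac r{2m}\Big)\Big).$$
\end{thm}

(The first theorem is misprinted in the arXiv version of \cite{Wi}, with $2k-1$ for $2k-3$. The forms constructed in Lemma 3.1 and section 4 there are the ones above. We have also corrected the indexing in the second theorem.)

There are two simplifications. The first is that $R_{k,m,\beta}$ is the holomorphic projection of $\Theta E$, where $E$ is the Eisenstein series of Theorem \ref{thm2} and $\Theta$ is a matrix of theta series of weight $3/2$. This follows from one Poisson summation and one unfolding, in all weights at once and without Jacobi forms. The second is that the infinite correction term in weight three need not be evaluated. It occurs only when $mn$ is a norm from a real quadratic field, and the lemma which proves spanning also shows that the other coefficients determine the form. We use no result of \cite{Wi,W,W2,W3}, and neither McGraw's theorem nor Deligne's bound. The inputs are standard facts about Weil representations, Eisenstein series and scalar modular forms, which are stated where they are needed.

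Integrating against a theta series times an Eisenstein series is Shimura's method for the symmetric square \cite{Sh75}. It was applied to special values by Zagier \cite{Z} and Sturm \cite{St80,St89}, and such products are viewed as Poincar\'e series in \cite{W5}. Our $\Theta$ is the derivative of the theta functions behind \cite{W3}. The positivity argument in section 4 is modeled on the usual proof that $L(1,\chi)\ne0$, and nonvanishing results of this kind for convolutions go back to Rankin \cite{Ra} and Ogg \cite{Og}. M\"uller \cite{Mu} also proves a spanning theorem for Weil representations by inverting a series of Hecke operators. We have not seen the use of inert primes to avoid the correction term elsewhere; compare \cite{Me,W2}, where such terms are computed.

Section 2 fixes notation and recalls the Eisenstein series. Section 3 constructs $R_{k,m,\beta}$ and proves both theorems for $k\ge4$. Section 4 treats the weights $7/2$ and $3$.

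\section{Weil representations and Eisenstein series}

We follow the conventions of \cite{Wi}; see chapter 14 of \cite{CS} for background. Write $\e(x)=e^{2\pi ix}$, $\tau=x+iy$ and $q=\e(\tau)$. Every \textbf{finite quadratic module} $(A,Q)$ is the discriminant form $\Lambda'/\Lambda$ of an even lattice, and $\sig(A)$ is the signature of $\Lambda$ mod $8$. The bilinear form is $\langle\gamma,\beta\rangle=Q(\gamma+\beta)-Q(\gamma)-Q(\beta)$. The \textbf{dual Weil representation} $\rho^*=\rho_A^*$ of $\tilde\Gamma=\mathrm{Mp}_2(\Z)$ on $\C[A]$ is the unitary representation given on the standard generators by
$$\rho^*(T)\ee_\gamma=\e(-Q(\gamma))\ee_\gamma,\qquad \rho^*(S)\ee_\gamma=\frac{\e(\sig(A)/8)}{\sqrt{|A|}}\sum_{\beta\in A}\e(\langle\gamma,\beta\rangle)\ee_\beta.$$
Put $(\phi|_kM)(\tau)=(c\tau+d)^{-k}\rho^*(M)^{-1}\phi(M\tau)$, where $(c,d)$ is the bottom row of $M$. \textbf{Cusp forms} are the holomorphic invariant functions that vanish at $\infty$. They form a finite-dimensional space $S_k(\rho^*)$ with the scalar product
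$$(f,g)=\int_{\mathrm{SL}_2(\Z)\backslash\mathbb H}\sum_\gamma f_\gamma\overline{g_\gamma}\;y^{k-2}\,dx\,dy.$$

Let $k>2$, and let $F=\sum F_{n,\gamma}(y)q^n\ee_\gamma$ be smooth and invariant of weight $k$, with $y^{k/2}F$ bounded. Its \textbf{holomorphic projection} is the cusp form which has the same scalar products with $S_k(\rho^*)$ as $F$. Unfolding against Poincar\'e series shows that its coefficients are
\begin{equation}\label{proj}
\frac{(4\pi n)^{k-1}}{\Gamma(k-1)}\int_0^\infty F_{n,\gamma}(y)e^{-4\pi ny}y^{k-2}\,dy,\qquad n>0.
\end{equation}

Now let $B$ be the discriminant form of an even lattice $\Lambda_1$ of rank $\ell$, and let $\kappa\ge3/2$ be such that $\kappa+\sig(B)/2$ is even. With $\tilde\Gamma_\infty=\langle T,S^2\rangle$, the \textbf{Eisenstein series} for $\rho_B^*$ is
$$E(\tau,s)=\sum_{M\in\tilde\Gamma_\infty\backslash\tilde\Gamma}(y^s\ee_0)|_\kappa M,\qquad \mathrm{Re}(s)>1-\kappa/2.$$
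It continues meromorphically to all $s$. Away from its poles it grows at most polynomially as $y\to\infty$, locally uniformly in $s$ \cite{Ro}. Its Fourier expansion (\cite{BK}; section 3 of \cite{BKn}; section 3 of \cite{W4}) is
$$E(\tau,s)=y^s\ee_0\pm\frac{(2\pi)^{\kappa+2s}y^s}{\Gamma(\kappa+s)\sqrt{|B|}}\sum_{\delta\in B}\ \sum_{\nu\in\Z-Q(\delta)}Z_{\nu,\delta}(\kappa+2s)\,W_\nu(y,s)\,q^\nu\ee_\delta,$$
where the sign is $(-1)^{(2\kappa+\sig(B))/4}$ and
\begin{align*}
W_\nu(y,s)&=\frac1{\Gamma(s)}\int_{\max(0,-\nu)}^\infty (t+\nu)^{\kappa+s-1}t^{s-1}e^{-4\pi ty}\,dt,\\
Z_{\nu,\delta}(w)&=\sum_{c=1}^\infty c^{-w-\ell/2}\sum_{d\in(\Z/c\Z)^\times}\ \sum_{v\in\Lambda_1/c\Lambda_1}\e\Big(\frac dc\big(Q(v-\delta)+\nu\big)\Big).
\end{align*}
By the same references, $Z_{\nu,\delta}$ has an Euler product whose factors lie in $\Q(p^{-w-\ell/2})$, and all but finitely many of them agree with the factors of the function in this table:
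$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 &\nu\ne0&\nu=0&D\\ \hline
\kappa\in\Z&1/L(w,\chi_D)&L(w-1,\chi_D)/L(w,\chi_D)&(-1)^\kappa|B|\\
\kappa\notin\Z&L(w-\frac12,\chi_D)/\zeta(2w-1)&\zeta(2w-2)/\zeta(2w-1)&(-1)^{\kappa-1/2}\,2\nu|B|
\end{array}$$
Here $\chi_D$ is the primitive character attached to $\Q(\sqrt D)$. We need the following consequence.

\begin{lem}\label{eis}
$E(\tau,s)$ is regular at $s=0$, and
$$E(\tau,0)=\sum_{\delta,\ \nu\ge0}c^+(\nu,\delta)q^\nu\ee_\delta+\sum_{\delta,\ \nu\le0}c^-(\nu,\delta)\Big(\int_{|\nu|}^\infty(t-|\nu|)^{\kappa-1}e^{-4\pi ty}\,\frac{dt}t\Big)q^\nu\ee_\delta$$
with all $c^+(\nu,\delta)$ rational. The numbers $c^-(\nu,\delta)$ vanish outside of two cases:
\begin{enumerate}
\item[(a)] $\kappa=2$ and $\nu=0$, where $c^-(\nu,\delta)\in\Q$;
\item[(b)] $\kappa=3/2$ and $2|\nu||B|$ is a rational square (possibly zero), where $\pi\sqrt{2|B|}\,c^-(\nu,\delta)\in\Q$.
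\end{enumerate}
\end{lem}

\begin{proof}
The Gauss sums over $v$ have absolute value at most $\sqrt{|B|}\,c^{\ell/2}$, so every Euler factor converges for $\mathrm{Re}(w)>1$. Since $\kappa+\ell/2\in\Z$, it follows that $Z_{\nu,\delta}$ is the tabulated function times a factor which is regular and rational at $w=\kappa$. Recall that $L(j,\chi_D)\in\pi^j\sqrt{|D|}\,\Q^\times$ if $j\ge1$ and $(-1)^jD>0$.

For $\nu>0$ we have $W_\nu(y,0)=\nu^{\kappa-1}$ and
$$\frac{(2\pi)^\kappa\nu^{\kappa-1}}{\Gamma(\kappa)\sqrt{|B|}}\in\pi^{\lfloor\kappa\rfloor}\sqrt{|D|}\,\Q,\qquad Z_{\nu,\delta}(\kappa)\in\pi^{-\lfloor\kappa\rfloor}\sqrt{|D|}\,\Q,$$
so the coefficient is rational. For $\nu\le0$, the function $W_\nu$ vanishes at $s=0$, and its derivative there is the integral in the statement. Such a term survives only if the numerator in the table is a zeta function at its pole. This requires case (a) with $|B|$ a square, or case (b). The residue of $Z_{\nu,\delta}$ then lies in $\zeta(2)^{-1}\Q=\pi^{-2}\Q$, which gives the claims about $c^-$. Finally, $E$ has no pole at $s=0$ because none of its Fourier coefficients has one.
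\end{proof}

\section{Antisymmetric cusp forms from theta series}

Fix an antisymmetric weight $k\ge3$ and an index $(m,\beta)$, with $\beta$ lifted to $\Lambda'$. The dual of $\Lambda_{m,\beta}$ consists of the vectors
$$[\gamma,r]=\Big(\gamma-\frac r{2m}\beta,\frac r{2m}\Big),\qquad \gamma\in\Lambda',\quad r\in\Z-\langle\gamma,\beta\rangle,$$
on which the quadratic form takes the value $Q(\gamma)+r^2/4m$. The lattice itself consists of the $[v+\lambda\beta,2m\lambda]$ with $v\in\Lambda$ and $\lambda\in\Z$. Its discriminant form $B$ has order $2m|A|$ and signature $\sig(A)+1$, so it has an Eisenstein series $E(\tau,s)$ of weight $\kappa=k-3/2$.

Define a linear map $\Theta(\tau):\C[B]\to\C[A]$ by
$$\Theta(\tau)\sum_{\delta\in B}z_\delta\ee_\delta=\frac1{2m}\sum_{\gamma\in A}\ \sum_{r\in\Z-\langle\gamma,\beta\rangle}r\,q^{r^2/4m}z_{[\gamma,r]}\,\ee_\gamma.$$
The terms with $r=0$ vanish, so $\Theta$ decays exponentially as $y\to\infty$. On basis vectors,
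\begin{equation}\label{basis}
\Theta(\tau)\ee_{[\alpha,u]}=\frac1{2m}\sum_{\lambda\in\Z}(u+2m\lambda)\,q^{(u+2m\lambda)^2/4m}\,\ee_{\alpha+\lambda\beta}.
\end{equation}

\begin{lem}\label{theta}
$\Theta(M\tau)\rho_B^*(M)=(c\tau+d)^{3/2}\rho_A^*(M)\Theta(\tau)$ for all $M\in\tilde\Gamma$.
\end{lem}

\begin{proof}
For $M=T$ this is clear. For $M=S$, apply both sides to $\ee_{[\alpha,u]}$ and take the component of $\ee_\gamma$. After canceling $\e(\sig(A)/8+\langle\alpha,\gamma\rangle)/(2m\sqrt{|A|})$ and writing $b=\langle\gamma,\beta\rangle$, the claim reads
$$\frac{\e(1/8)}{\sqrt{2m}}\sum_{r\in\Z-b}r\,\e\Big(-\frac{r^2}{4m\tau}+\frac{ru}{2m}\Big)=\tau^{3/2}\sum_{\lambda\in\Z}(u+2m\lambda)\,\e\Big(\frac{(u+2m\lambda)^2}{4m}\tau+\lambda b\Big).$$
This is Poisson summation, because $\int_{\mathbb R}r\,\e(-r^2/(4m\tau)+rw)\,dr=\e(-1/8)(2m\tau)^{3/2}\,w\,\e(m\tau w^2)$.
\end{proof}

\begin{lem}\label{unfold}
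For $f\in S_k(\rho^*)$, the series $L_{m,\beta}(f,s)$ continues meromorphically to $\C$ and is regular at $s=2k-3$. The form $R_{k,m,\beta}$ is the holomorphic projection of $\Theta(\tau)E(\tau,0)$.
\end{lem}

\begin{proof}
Let $\mathrm{Re}(s)$ be large. By Lemma \ref{theta} and \eqref{basis},
$$\Theta(\tau)E(\tau,s)=\sum_{M\in\tilde\Gamma_\infty\backslash\tilde\Gamma}\Big(y^s\sum_{\lambda\in\Z}\lambda\,q^{\lambda^2m}\ee_{\lambda\beta}\Big)\Big|_kM.$$
Invariance under $S^2$ gives $c(n,-\gamma)=-c(n,\gamma)$, so unfolding yields
$$\big(f,\Theta E(\cdot,\bar s)\big)=\sum_{\lambda\ne0}\lambda\,c(\lambda^2m,\lambda\beta)\int_0^\infty e^{-4\pi\lambda^2my}y^{k+s-2}\,dy=2\,\frac{\Gamma(k-1+s)}{(4\pi m)^{k-1+s}}\,L_{m,\beta}(f,2k-3+2s).$$
The left side is meromorphic in $s$, and it is regular at $s=0$ by Lemma \ref{eis}. Now set $s=0$.
\end{proof}

If $k\ge4$ then $\kappa\ge5/2$, and $E(\tau,0)$ is the holomorphic Eisenstein series. Hence $\Theta E(\cdot,0)$ is already a cusp form, and
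$$R_{k,m,\beta}(\tau)=\Theta(\tau)E(\tau,0).$$
Multiplying out proves Theorem \ref{thm2} and shows that the coefficients are rational.

For spanning we use the following finite sieve, where $P\in\mathbb N$ and $\mu$ is the M\"obius function:
\begin{equation}\label{sieve}
\sum_{\lambda\ge1,\ (\lambda,P)=1}c(\lambda^2m,\lambda\beta)\lambda^{-s}=\sum_{d\mid P}\mu(d)d^{-s}L_{d^2m,d\beta}(f,s).
\end{equation}
The next lemma is essentially the M\"obius inversion of \cite{Wi}. Since $S_k(\rho^*)$ is finite-dimensional, it completes the proof of Theorem \ref{thm1} for $k\ge4$.

\begin{lem}\label{span}
If all the series $L_{m,\beta}(f,2k-3)$ converge absolutely, then the $R_{k,m,\beta}$ span $S_k(\rho^*)$. This is the case for $k\ge4$.
\end{lem}

\begin{proof}
If $f$ is orthogonal to every $R_{k,m,\beta}$, then \eqref{sieve} vanishes at $s=2k-3$. Taking $P=j!$ and letting $j\to\infty$ gives $c(m,\beta)=0$ for every index, so $f=0$. Hecke's estimate $\sum_{n\le X}|c(n,\gamma)|^2=O(X^k)$ and Cauchy--Schwarz give $\sum_{\lambda\le X}|c(\lambda^2m,\lambda\beta)|=O(X^{k+1/2})$, and $2k-3>k+1/2$ when $k\ge4$.
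\end{proof}

\begin{ex}
Take $\Lambda=\Z$ with $Q(v)=-2v^2$, and $(m,\beta)=(1/8,1/4)$. Then $B$ is trivial, so $E$ is a classical Eisenstein series of level one. For instance,
$$R_{11/2,1/8,1/4}=E_4\sum_{\lambda\in\Z}\lambda\,q^{\lambda^2/8}\ee_{\lambda/4}=E_4\,\eta^3\,(\ee_{1/4}-\ee_{3/4}).$$
\end{ex}

\section{Small weights}

Let $k\in\{7/2,3\}$. The operation \eqref{proj} fixes constants and sends $e^{-4\pi ty}$ to $(n/(n+t))^{k-1}$. So by Lemmas \ref{eis} and \ref{unfold}, the coefficient of $q^n\ee_\gamma$ in $R_{k,m,\beta}$ is a rational number plus the \textbf{correction terms}
\begin{equation}\label{corr}
\frac r{2m}\,c^-(\nu,[\gamma,r])\int_{|\nu|}^\infty(t-|\nu|)^{k-5/2}\Big(\frac n{n+t}\Big)^{k-1}\frac{dt}t,\qquad r\in\Z-\langle\gamma,\beta\rangle,\quad\nu=n-\frac{r^2}{4m}\le0.
\end{equation}
We will only use this when finitely many of these terms are nonzero.

\begin{prop}
Theorem \ref{thm1} holds for $k=7/2$.
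\end{prop}

\begin{proof}
A correction term occurs only if $r^2=4mn$. Then $c^-$ is rational and the integral is $2n/3$, so all coefficients are rational.

For spanning we check the hypothesis of Lemma \ref{span}. Each $f_\gamma(4|A|\tau)$ is a sum of scalar cusp forms $\sum a(n)q^n$ of weight $7/2$ with Nebentypus. By the Shimura correspondence \cite{Sh73,Ni}, for each squarefree $t$ there is a Dirichlet character $\psi$ such that $L(s-2,\psi)\sum_\lambda a(t\lambda^2)\lambda^{-s}$ is the $L$-series of a cusp form of weight $6$. That $L$-series converges absolutely for $s>7/2$ by Hecke's estimate, and so does $L(s-2,\psi)^{-1}$. Hence $\sum_\lambda a(t\lambda^2)\lambda^{-4}$ converges absolutely, and therefore so does $L_{m,\beta}(f,4)$.
\end{proof}

From now on $k=3$, so $\sig(A)\equiv0$ mod $4$. Put $K=\Q(\sqrt{|A|})$.

\begin{lem}\label{easy}
The coefficient of $q^n\ee_\gamma$ in $R_{3,m,\beta}$ is rational if $K=\Q$, or if $mn$ is not a norm from $K$.
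\end{lem}

\begin{proof}
Since $2|\nu||B|=|A|(r^2-4mn)$, a correction term occurs only if $h=\sqrt{r^2-4mn}$ lies in $\sqrt{|A|}\,\Q$. If $K\ne\Q$, this makes $mn$ the norm of $(r+h)/2$, so under our hypothesis there are no such terms.

If $K=\Q$ there are finitely many, because $(r-h)(r+h)=4mn$ and the factors are rational with bounded denominators. In each of them $c^-\in(\pi\sqrt m)^{-1}\Q$, and the substitution $t=|\nu|+u^2$ turns the integral in \eqref{corr} into
$$\int_0^\infty\frac{2n^2u^2\,du}{(u^2+h^2/4m)(u^2+r^2/4m)^2}=\frac{\pi\,(|r|-h)^2}{4|r|\sqrt m}.$$
So each term is rational.
\end{proof}

For the remaining coefficients, and for spanning, we pass to scalar forms. Let $N=4|A|$ and $\chi=\left(\frac N\cdot\right)$. This character is principal if $K=\Q$, and otherwise it is $-1$ at exactly those primes $p\nmid N$ which are inert in $K$. It is classical (see section 4 of \cite{Sc}) that $\rho^*(M)\ee_\gamma=\chi(d)\ee_{d\gamma}$ if $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $b\equiv c\equiv0$ mod $N$. So for $f\in S_3(\rho^*)$ the functions $g_\gamma(\tau)=f_\gamma(N\tau)$ lie in $V=S_3(\Gamma_1(N^2))$, and in terms of the diamond operators
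\begin{equation}\label{diamond}
g_{j\gamma}=\chi(j)\langle j\rangle^{-1}g_\gamma,\qquad (j,N)=1.
\end{equation}

We recall some Hecke theory \cite{DI}. The space $V$ is spanned by forms with rational coefficients, and the Hecke operators $T_j$ preserve rationality. It is the direct sum of the joint eigenspaces of the $T_j$ and $\langle j\rangle$ with $(j,N)=1$. The eigenvalues $t(j)$ and $\omega(j)$ on an eigenspace are the coefficients and the character of a newform, and they satisfy
\begin{equation}\label{hecke}
\overline{t(j)}=\overline{\omega(j)}\,t(j),\qquad t(j)^2=\sum_{d\mid j}\omega(d)d^2\,t(j^2/d^2).
\end{equation}
Write $a_n(g)$ for the coefficients of $g\in V$, and choose $n_0$ so that $a_1,\dots,a_{n_0}$ span the dual of $V$. Let $P$ be any positive multiple of $N\cdot n_0!$. Then
\begin{equation}\label{shift}
a_n(T_jg)=a_{nj}(g)\qquad\text{for } n\le n_0,\ (j,P)=1.
\end{equation}
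Let $J$ be the set of $j\ge1$ with $(j,P)=1$ and $\chi(j)=-1$.

\begin{lem}\label{key}
Let $f\in S_3(\rho^*)$, and suppose that some $g_\gamma$ has a nonzero component in the eigenspace with eigenvalues $t,\omega$. Then:
\begin{enumerate}
\item[(i)] $L_{m,\beta}(f,3)\ne0$ for some index $(m,\beta)$;
\item[(ii)] if $K\ne\Q$, then $t(j)\ne0$ for some $j\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a linear form $\varphi=\sum_{n\le n_0}x_na_n$ which vanishes on the other eigenspaces and has $\varphi(g_\gamma)=1$. For $(j,P)=1$, equations \eqref{diamond} and \eqref{shift} give
$$\chi(j)\overline{\omega(j)}\,t(j^2)=\varphi(T_{j^2}g_{j\gamma})=\sum_{n\le n_0}x_n\,c(j^2n/N,j\gamma),$$
and only those $n$ for which $(n/N,\gamma)$ is an index contribute. By \eqref{sieve}, the series
$$\mathcal D(s)=\sum_{(j,P)=1}\chi(j)\overline{\omega(j)}\,t(j^2)j^{-s}$$
is therefore a finite linear combination of functions $d^{-s}L_{m,\beta}(f,s)$. So $\mathcal D$ is regular at $s=3$ by Lemma \ref{unfold}, and (i) will follow from $\mathcal D(3)\ne0$.

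For $\psi\in\{1,\chi\}$ consider
$$\Phi_\psi(s)=\zeta_P(2s)\sum_{(j,P)=1}\psi(j)|t(j)|^2j^{-s-2},$$
where the subscript $P$ means that the Euler factors at $p\mid P$ are removed. By \eqref{hecke},
\begin{equation}\label{factor}
\Phi_\chi(s)=\zeta_P(2s)\,L_P(s,\chi)\,\mathcal D(s+2).
\end{equation}
The series $\Phi_\psi$ is the convolution of $\sum_{(j,P)=1}\psi(j)t(j)q^j$ and $\sum_{(j,P)=1}t(j)q^j$, which are cusp forms of level $N^2P^2$ with the same character. By the Rankin--Selberg theorem \cite{Ra}, $\Gamma(s)\Gamma(s+2)\Phi_\psi(s)$ is holomorphic on $\C$ apart from at most simple poles at $0$ and $1$. Thus $\Phi_\psi$ is holomorphic apart from at most a simple pole at $1$, and $\Phi_\psi(-1)=0$.

Let $\alpha_p,\alpha_p'$ be the roots of $X^2-p^{-1}t(p)X+\omega(p)$. The Euler product of the convolution gives
$$\Phi_1(s)\Phi_\chi(s)=\exp\sum_{p\nmid P}\sum_{l=1}^\infty\frac{(1+\chi(p)^l)\,|\alpha_p^l+(\alpha_p')^l|^2}{l\,p^{ls}},$$
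which is a Dirichlet series with nonnegative coefficients and first coefficient $1$. If it were entire, then it would converge everywhere by Landau's lemma, and it could not vanish at $s=-1$. Hence $\Phi_1\Phi_\chi$ has a pole at $s=1$.

If $K=\Q$, then $\Phi_\chi=\Phi_1$ has a pole at $1$, and \eqref{factor} gives $\mathcal D(3)\ne0$. If $K\ne\Q$, then $\Phi_\chi$ is regular at $1$ by \eqref{factor}. So $\Phi_1$ has a simple pole there and $\Phi_\chi(1)\ne0$. This again gives $\mathcal D(3)\ne0$. It also gives $\Phi_\chi\ne\Phi_1$, which is (ii).
\end{proof}

\begin{prop}
Theorem \ref{thm1} holds for $k=3$.
\end{prop}

\begin{proof}
By Lemma \ref{key}(i), no nonzero cusp form is orthogonal to all the $R_{3,m,\beta}$. So they span $S_3(\rho^*)$, and finitely many suffice.

For rationality we may assume $K\ne\Q$, by Lemma \ref{easy}. Take $f=R_{3,m,\beta}$, and choose $P$ divisible by the numerator and the denominator of $m$. If $n\le n_0$ and $j\in J$, then $mnj/N$ has odd valuation at some inert prime, so it is not a norm from $K$. Lemma \ref{easy} shows that
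\begin{equation}\label{known}
a_{nj}(g_\gamma)\in\Q\qquad\text{for all } n\le n_0,\ j\in J.
\end{equation}
The space $V_1=\sum_{j\in J}T_jV$ has a basis of forms with rational coefficients. It is the sum of the eigenspaces on which some $T_j$ with $j\in J$ is nonzero, so it contains $g_\gamma$ by Lemma \ref{key}(ii). A form in $V_1$ whose coefficients at the positions in \eqref{known} all vanish is killed by every $T_j$ with $j\in J$, by \eqref{shift}, and so it is zero. The coordinates of $g_\gamma$ in a rational basis of $V_1$ are therefore the unique solution of a system of linear equations over $\Q$. Hence they are rational.
\end{proof}

\begin{rem}
In \cite{Wi}, spanning in weight three is deduced from Deligne's bound by taking a limit in the M\"obius inversion formula at the edge of absolute convergence. That step needs a nonvanishing statement such as Lemma \ref{key}(i), since bounds on the coefficients cannot justify it. Indeed, let $c_\lambda$ be $\lambda^2$ times the Liouville function of $\lambda$. This sequence has the growth that Deligne's bound allows for $c(\lambda^2m,\lambda\beta)$, and yet $\sum_\lambda c_{d\lambda}\lambda^{-s}=c_d\,\zeta(2s-4)/\zeta(s-2)$ vanishes at $s=3$ for every $d$.
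\end{rem}

\begin{thebibliography}{99}

\bibitem{BKn} J. H. Bruinier and U. K\"uhn. Integrals of automorphic Green's functions associated to Heegner divisors. \emph{Int. Math. Res. Not.} 2003, no. 31, 1687--1729.

\bibitem{BK} J. H. Bruinier and M. Kuss. Eisenstein series attached to lattices and modular forms on orthogonal groups. \emph{Manuscripta Math.} 106 (2001), 443--459.

\bibitem{CS} H. Cohen and F. Str\"omberg. \emph{Modular forms: a classical approach}. Graduate Studies in Mathematics 179, Amer. Math. Soc., 2017.

\bibitem{DI} F. Diamond and J. Im. Modular forms and modular curves. In \emph{Seminar on Fermat's Last Theorem}, CMS Conf. Proc. 17 (1995), 39--133.

\bibitem{Mc} W. McGraw. The rationality of vector valued modular forms associated with the Weil representation. \emph{Math. Ann.} 326 (2003), 105--122.

\bibitem{Me} M. H. Mertens. Eichler--Selberg type identities for mixed mock modular forms. \emph{Adv. Math.} 301 (2016), 359--382.

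\bibitem{Mu} M. K.-H. M\"uller. The basis problem for modular forms for the Weil representation. arXiv:2407.01205.

\bibitem{Ni} S. Niwa. Modular forms of half integral weight and the integral of certain theta-functions. \emph{Nagoya Math. J.} 56 (1975), 147--161.

\bibitem{Og} A. P. Ogg. On a convolution of $L$-series. \emph{Invent. Math.} 7 (1969), 297--312.

\bibitem{Ra} R. A. Rankin. Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions, I and II. \emph{Proc. Cambridge Philos. Soc.} 35 (1939), 351--372.

\bibitem{Ro} W. Roelcke. Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene, II. \emph{Math. Ann.} 168 (1967), 261--324.

\bibitem{Sc} N. R. Scheithauer. The Weil representation of $\mathrm{SL}_2(\Z)$ and some applications. \emph{Int. Math. Res. Not.} 2009, no. 8, 1488--1545.

\bibitem{Sh73} G. Shimura. On modular forms of half integral weight. \emph{Ann. of Math.} 97 (1973), 440--481.

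\bibitem{Sh75} G. Shimura. On the holomorphy of certain Dirichlet series. \emph{Proc. London Math. Soc.} 31 (1975), 79--98.

\bibitem{St80} J. Sturm. Special values of zeta functions, and Eisenstein series of half integral weight. \emph{Amer. J. Math.} 102 (1980), 219--240.

\bibitem{St89} J. Sturm. Evaluation of the symmetric square at the near center point. \emph{Amer. J. Math.} 111 (1989), 585--598.

\bibitem{Wi} B. Williams. A construction of antisymmetric modular forms for Weil representations. arXiv:1810.13004.

\bibitem{W} B. Williams. Poincar\'e square series for the Weil representation. \emph{Ramanujan J.} (2018). arXiv:1704.06758.

\bibitem{W2} B. Williams. Poincar\'e square series of small weight. \emph{Ramanujan J.} (2019). arXiv:1707.06582.

\bibitem{W3} B. Williams. Remarks on the theta decomposition of vector-valued Jacobi forms. \emph{J. Number Theory} 197 (2019), 250--267.

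\bibitem{W4} B. Williams. Vector-valued Eisenstein series of small weight. \emph{Int. J. Number Theory} 15 (2019), 265--287.

\bibitem{W5} B. Williams. Rankin--Cohen brackets and Serre derivatives as Poincar\'e series. arXiv:1801.01906.

\bibitem{Z} D. Zagier. Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields. In \emph{Modular functions of one variable VI}, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
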